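\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\bs}{\bm s}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\Large $BC$ Toda chain with two boundaries:\\[3pt] Baxter operators, spectrum, Mellin--Barnes integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
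\end{center}

\begin{abstract}
Belousov, Derkachov and Khoroshkin diagonalized the Baxter operators of the quantum Toda chain with one Morse boundary, for couplings without bound states, and found a Mellin--Barnes representation of its wave functions. We solve these problems for the chain with a boundary at each end. Each boundary may be of exponential, Morse or P\"oschl--Teller type, and attractive couplings are allowed. We construct commuting Baxter operators, entire in the spectral parameter, and compute their eigenvalues. Next, we prove that the joint spectrum is simple, and that a polynomial belongs to it if and only if an explicit meromorphic function has no poles. Finally, we obtain Mellin--Barnes integrals for an orthogonal basis of eigenfunctions.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum Toda chain with two boundaries \cite{Skl,I} has the Hamiltonian
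\begin{equation}\label{H}
\HH=-\sum_{j=1}^n\partial_{x_j}^2+2\sum_{j=1}^{n-1}X_jX'_{j+1}+v(x_1)+v'(-x_n),\qquad X_j=e^{x_j},\quad X'_j=e^{-x_j}.
\end{equation}
Primes refer to the right end and never denote derivatives. We call $v$ and $v'$ \emph{walls}. A wall is of one of three types and comes with a polynomial $d(s)$.
\begin{itemize}
\item[(E)] $v=2\alpha e^{-x}$ with $\alpha>0$. Here $d(s)=\alpha$, and we put $\beta=0$.
\item[(M)] $v=2\alpha e^{-x}+\beta^2e^{-2x}$ with $\beta>0$, $\alpha\in\R$. Here $d(s)=\beta(s+g)$, $g=\hf+\alpha/\beta$.
\item[(PT)] $v=\dfrac{\nu(\nu-1)}{4\sinh^2(x/2)}-\dfrac{(g_1-g_2)^2-\frac14}{4\cosh^2(x/2)}$, where $g_1,g_2$ are real or complex conjugate and $\nu=g_1+g_2-\hf>-\hf$. Here $d(s)=2(s+g_1)(s+g_2)$. The particle at this wall lives on $x>0$, and functions behave as $x^\nu$ at $x=0$. In \eqref{H} we then take $X_1=2\cosh x_1$ (at the right end, $X_n'=2\cosh x_n$).
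\end{itemize}
In all cases $\alpha=d(-\hf)$; for PT this is the definition of $\alpha$. If $n=1$, the right wall must be E or M, and it is read as $2\alpha'X_1+\beta'^2X_1^2$. The affine Toda chains of classical types other than $A^{(1)}$ are special cases. An end of type $D$ is a PT wall with $v=0$ and $\nu=0$ or $1$, according to parity.

The papers \cite{BDK1,BDK2} treat a left wall M with $g>0$ and no right wall. In \cite[Proposition 2.3, Theorems 2.1--2.3]{BDK2} it is proved that the Baxter operators commute, that the wave functions diagonalize them and are symmetric under signed permutations, and that these functions are Mellin--Barnes integrals of the wave functions without walls.

Less is known about two walls. For two walls E, Iorgov and Shadura \cite[Section 6]{IS} separated the variables and stated the expectation that analytic conditions on solutions of the Baxter equation select the spectrum. Kuznetsov and Sklyanin \cite{KS} found the classical B\"acklund transformation for two walls M and raised the problem of constructing the Baxter operator. Gerasimov, Lebedev and Oblezin \cite{GLO1,GLO2} gave kernels for affine chains, and conjectured them at zero spectral parameter for general walls. Baxter operators for the two-boundary $SL(2,\mathbb C)$ spin chain are constructed in \cite{KA}. The model for our spectral theorem is the periodic Toda chain, solved in \cite{Gu,PG,KL,An}.

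In the present paper we solve the chain \eqref{H} for all $n$ and all the couplings listed above. The proofs use neither the diagram technique of \cite{BDK2} nor the Plancherel formula derived heuristically there, and we make no claim about that formula. Two ideas are borrowed: solving the Baxter equation by Hill determinants \cite{Gu,PG}, and deducing orthogonality from it as the vanishing of a determinant \cite{CGL}.

\subsection{Hamiltonians}

Put $\dot X_k=dX_k/dx_k$ and $E_k=\dot X_k\partial_{x_k}$. For each type of wall $\dot X_1^2v=2\alpha X_1+N_0$ with a constant $N_0$. Starting from $V_0=(1,0,N_0,\alpha)$, define quadruples $V_k=(P_k,M_k,N_k,R_k)$ of differential operators, even in $s$:
\begin{equation}\label{rec}
\begin{aligned}
P_k&=(s^2-\partial_{x_k}^2)P_{k-1}+\dot X_k^{-2}\bigl[(2E_k-X_k)M_{k-1}+N_{k-1}+2X_kR_{k-1}\bigr],\\
M_k&=(E_k+\hf X_k)P_{k-1}-M_{k-1},\qquad N_k=\dot X_k^2P_{k-1},\\
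R_k&=R_{k-1}+(s^2-\qt)X_kP_{k-1}.
\end{aligned}
\end{equation}
They make up Sklyanin's monodromy matrix
\[
\mathbb T_k(u)=\Bigl(u-\frac\ii2\Bigr)\begin{pmatrix}\ii M_k&P_k\\-N_k&-\ii M_k\end{pmatrix}-R_k,\qquad s=\ii u .
\]
Indeed, if $X_k=e^{x_k}$, then \eqref{rec} says that $\mathbb T_k(u)=L_k(u)\mathbb T_{k-1}(u)\sigma_2L_k^t(-u)\sigma_2$ with the Toda Lax matrix $L_k$ of \cite{BDK1}. For walls E and M, $\mathbb T_0$ is the boundary matrix used there. For a PT wall the boundary matrix is $\mathbb T_1$, cf.\ \cite{KJC}. It is built from $H=-\partial_{x_1}^2+v$, $X=X_1$, $M=M_1$, $N=N_1$. Substitution shows that its reflection equation follows from the relations
\begin{equation}\label{six}
\begin{gathered}
{}[H,X]=-2M,\qquad [M,X]=N,\qquad [N,X]=0,\qquad [M,N]=2XN,\\
[H,N]=-2(XM+MX),\qquad [H,M]=2XH-2M+\hf X-2\alpha,
\end{gathered}
\end{equation}
which hold for all three types. So $\mathbb T_k$ satisfies the reflection equation for $k\ge1$.

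Define $V_k'$ in the same way from the right wall, using $x_j\mapsto-x_{n+1-j}$. Put
\[
\langle V,V'\rangle=(s^2-\qt)(PP'-2MM'+NN')+2RR'=\operatorname{tr}\,\mathbb T'^{\,t}(-u)\,\mathbb T(u).
\]
The transfer matrix is $\mathbf t(s)=\langle V_n,V_0'\rangle$ if the right wall is E or M, and $\mathbf t(s)=\langle V_{n-1},V_1'\rangle$ if it is PT. By Sklyanin's theorem \cite{Skl}, such traces commute for different $s$. From \eqref{rec},
\[
\mathbf t(s)=(s^2-\qt)\bigl(s^{2n}+\HH_1s^{2n-2}+\dots+\HH_n\bigr)+2\alpha\alpha',
\]
where $\HH_1=\HH$ (up to an additive constant if $n=1$).

Let $\Omega\subset\R^n$ be the open configuration space. By Proposition \ref{spec}, $L^2(\Omega)$ has an orthonormal basis of real joint eigenfunctions, $\mathbf t(s)\psi=t(s)\psi$. The polynomials $t$ that occur form the \emph{joint spectrum}. They have the form
\begin{equation}\label{t}
t(s)=\prod_{k=0}^n(s^2-\tau_k^2),\qquad \tau_k\in\mathbb C,\qquad t(\hf)=2\alpha\alpha'.
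\end{equation}

\subsection{Wave functions and Baxter operators}

Let $\kappa_s(z)=2K_{2s}(2\sqrt z)$, where $K$ is the Macdonald function. The one-particle wave function $\phi_s$ solves $(H+s^2)\phi_s=0$ and is even and entire in $s$. For walls E and M it is $\phi_s(x)=w_s(e^{-x})$, where
\[
w_s(a)=\kappa_s(2\alpha a)\quad\text{(E)},\qquad w_s(a)=(2\beta a)^{-1/2}\,W_{\frac12-g,\,s}(2\beta a)\quad\text{(M)}.
\]
For a PT wall,
\[
\phi_s(x)=\frac{\tanh^\nu(x/2)\cosh^{2g_1}(x/2)}{\Gamma(g_1+g_2)}\;{}_2F_1\bigl(g_1+s,g_1-s;g_1+g_2;-\sinh^2(x/2)\bigr).
\]
Define $x*y$ by $e^{-x*y}=e^{-x}+e^{-y}$, except that for a particle at a PT wall $\tanh\frac{x*y}2=\tanh\frac x2\tanh\frac y2$. Let $Y_j,Y_j'$ be $X_j,X_j'$ evaluated at $\by$. The \emph{Baxter operator} $\Q_s$ is the integral operator on $\Omega$ with the symmetric kernel
\begin{equation}\label{Q}
\Q_s(\bx|\by)=\phi_s(x_1*y_1)\prod_{j=1}^{n-1}\kappa_s\bigl((X_j+Y_j)(X'_{j+1}+Y'_{j+1})\bigr)\;\phi'_s\bigl((-x_n)*(-y_n)\bigr).
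\end{equation}
For a right wall E or M the last factor is understood as $w'_s(X_n+Y_n)$.

The raising operators involve only the left wall. Let $\T_k$ be the substitution $x_k\mapsto x_k*y_k$. Their kernels $\Lambda^k_s(x_1,\dots,x_k|y_1,\dots,y_{k-1})$ and the one-wall wave functions are
\begin{equation}\label{Lam}
\Lambda^1_s=\phi_s(x_1),\quad \Lambda^{k+1}_s=\kappa_s\bigl((X_k+Y_k)e^{-x_{k+1}}\bigr)\,\T_k\Lambda^k_s,\qquad \Psi_{\bs}=\Lambda^n_{s_n}\cdots\Lambda^1_{s_1}\cdot1 .
\end{equation}
For a wall M with $g>0$ and $s_j=\ii\lambda_j$, these are the Gauss--Givental integrals of \cite{BDK1}, with the auxiliary variables $z_j$ integrated out. Note that $\Lambda_s^{k+1}$ is the Baxter kernel of a $k$-particle chain whose right wall is E with $2\alpha'=e^{-x_{k+1}}$.

Finally, according to the type of the right wall, put
\[
\Xi_{\bs}(\bx)=\begin{cases}e^{-\beta'X_n}\,\Psi_{\bs}(\bx),&\text{E or M},\\[2pt] \tanh^{\nu'}(|x_n|/2)\;\Psi_{\bs}\bigl(x_1,\dots,x_{n-1},-\ln(X_n'+2)\bigr),&\text{PT}.\end{cases}
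\]

\subsection{Main results}

We write $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, and similarly for two signs. Let
\[
D(s)=d(s)\,d'(s)=D_0\prod_{i=1}^m(s+g_i),\qquad 0\le m\le4,
\]
so that from now on $g_1,\dots,g_m$ list the parameters of both walls. The Baxter equation is
\begin{equation}\label{TQ}
t(s)\,q(s)=(\mathcal Dq)(s):=\frac{2s-1}{2s}D(s)\,q(s+1)+\frac{2s+1}{2s}D(-s)\,q(s-1).
\end{equation}
For a polynomial \eqref{t} put
\[
q_0(s)=\frac{D_0^{-s}\,\Gamma(s)\prod_{k=0}^n\Gamma(s\pm\tau_k)}{2\sqrt\pi\;\Gamma(s-\frac12)\prod_{i=1}^m\Gamma(s+g_i)},\qquad
\rho(s)=\frac{(2s-1)(2s+3)}{4s(s+1)}\,\frac{D(s)D(-s-1)}{t(s)\,t(s+1)} .
\]
Define the Hill determinants
\[
\K(s)=\sum_{J\subset\mathbb Z}(-1)^{|J|}\prod_{j\in J}\rho(s+j),\qquad \K_+(s)=\sum_{J\subset\mathbb Z_{>0}}(-1)^{|J|}\prod_{j\in J}\rho(s+j),
\]
where $J$ runs over finite sets without two consecutive elements. The sums converge to meromorphic functions because $\rho(s)=O(s^{-2})$. Set
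\begin{equation}\label{qt}
q_t(s)=\frac{q_0(s)\,\K_+(-s)+q_0(-s)\,\K_+(s)}{\K(s)} .
\end{equation}

\begin{theorem}\label{T1}
The operators $\Q_s$ are bounded on $L^2(\Omega)$, even and entire in $s$, and commute with each other. Their kernels satisfy $\mathbf t(s)\Q_s=\mathcal D\Q_s$. If $\psi$ is a joint eigenfunction with eigenvalue $t$, then $\Q_s\psi=q_t(s)\,\psi$ for all $s\in\mathbb C$.
\end{theorem}

When the right wall is removed, the same argument gives the eigenvalue formula of \cite[Theorem 2.2]{BDK2} for every left wall, see Remark \ref{one}.

\begin{theorem}\label{T2}
A polynomial \eqref{t} belongs to the joint spectrum if and only if $q_t$ is entire. Its eigenfunction $\psi_t$ is unique up to a factor. Hence the $\psi_t$ with entire $q_t$ form an orthogonal basis of $L^2(\Omega)$.
\end{theorem}

Call the couplings \emph{resonant} if $g_i+g_j\in\mathbb Z_{\le0}$ for some $i\le j$. Otherwise there is a contour $\mathcal C$, equal to $\ii\R$ outside a compact set, with all points $g_i+\mathbb Z_{\ge0}$ on its right and their negatives on its left. If all $\Re g_i>0$, one can take $\mathcal C=\ii\R$.

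\begin{theorem}\label{T3}
For every left wall, $\Psi_{\bs}$ is entire in $\bs$ and invariant under signed permutations. For $t$ in the joint spectrum,
\begin{equation}\label{sov}
\int_\Omega\psi_t(\bx)\,\Xi_{\bs}(\bx)\,d\bx=c_t\prod_{j=1}^nq_t(s_j),\qquad c_t\ne0 .
\end{equation}
If the couplings are not resonant, then up to a nonzero factor
\begin{equation}\label{MB}
\psi_t(\bx)=\int_{\mathcal C^n}\frac{\prod_{i=1}^m\prod_{j=1}^n\Gamma(g_i\pm s_j)}{\prod_j\Gamma(\pm2s_j)\prod_{j<k}\Gamma(\pm s_j\pm s_k)}\;\prod_{j=1}^nq_t(s_j)\;\Xi_{\bs}(\bx)\,d\bs ,
\end{equation}
and the integral converges absolutely. For resonant couplings $\psi_t$ is given by the regularized integral \eqref{psi}.
\end{theorem}

\begin{example}
Take $n=1$ and two walls M with $g+g'=0$, a resonant case. The ground state is $\exp(gx-\beta e^{-x}-\beta'e^x)$, with $t(s)=(s^2-g^2)(s^2-\qt+2\beta\beta')$. Equation \eqref{TQ} becomes a recurrence for Macdonald functions, and Lemma \ref{sol} gives $q_t(s)=2K_{2s}(4\sqrt{\beta\beta'})$.
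\end{example}

\section{Gauss--Givental representation}

\subsection{Function spaces}

Write $|\bx|=\sum|x_j|$. Let $\varpi(\bx)$ be the product of the factors $\tanh^\nu(x_1/2)$ and $\tanh^{\nu'}(|x_n|/2)$ over those walls that are PT. Put
\[
U=e^{-x_1/2}+\sum_{j<n}(X_jX'_{j+1})^{1/2}+X_n^{1/2},
\]
omitting the first or last term if the corresponding wall is PT. Then $U\ge\epsilon e^{\epsilon|\bx|}$ for some $\epsilon>0$.

Consider functions $\varpi f$, where $f$ is smooth on $\R^n$ and even in each variable attached to a PT wall. Such a function belongs to $\mathcal S$ if, for some $\epsilon>0$, all derivatives of $f$ are $O(e^{-\epsilon U})$. It belongs to $\mathcal E$ if each derivative is $O(e^{C|\bx|})$ for some $C$.

By \eqref{rec}, $P_k,N_k,R_k$ are formally symmetric and $M_k$ is antisymmetric. Boundary terms at a PT wall are $O(x^{2\nu+1})$ and vanish. Thus $\mathbf t(s)$ preserves $\mathcal S$ and $\mathcal E$, and is symmetric for the pairing $\int_\Omega f_1f_2$ between them.

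An entire function has \emph{rate} $\sigma$ if it is $O\bigl((1+|s|)^Ce^{-\pi\sigma|\Im s|}\bigr)$ in each vertical strip, with $C$ depending on the strip. Put
\[
\sigma_j=j-\tfrac{m+1}2,\qquad \mathcal V=\{\text{even entire functions of rate }\sigma_n\}.
\]
Proposition \ref{bounds} justifies the differentiations under the integral sign and the changes in the order of integration below.

\subsection{Local relations}

\begin{lemma}\label{cont}
For every wall, $\bigl(R_1+(s+\hf)M_1\bigr)\phi_s=d(s)\,\phi_{s+1}$.
\end{lemma}

\begin{proof}
Let $A$ be the operator on the left. By \eqref{six}, $[H,A]\phi_s=-(2s+1)A\phi_s$, so $A\phi_s$ solves the equation for $\phi_{s+1}$. It decays at the wall (E, M), or is $x^\nu$ times a smooth even function (PT). Hence it is a multiple of $\phi_{s+1}$. At the wall $\phi_{s+1}/\phi_s\to1$, while $(X_1,\,M_1\phi_s/\phi_s)$ tends to $(0,\beta)$ for E and M, and to $(2,2\nu+1)$ for PT. This gives the factor $d(s)$.
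\end{proof}

For walls E and M we thus have, with $\theta=a\partial_a$,
\begin{equation}\label{w}
\theta^2w_s=(s^2+2\alpha a+\beta^2a^2)w_s,\qquad \bigl[(s+\hf)a^{-1}(s-\theta)+\alpha\bigr]w_s=d(s)\,w_{s+1}.
\end{equation}
The function $\kappa_s$ is the case $\alpha=\hf$, $\beta=0$.

Now let $\theta=b\partial_b$, and introduce three quadruples of operators in $b$:
\[
\mathsf v_0=\bigl(b^{-1}(s^2-\theta^2),\ \theta+\hf,\ b,\ s^2-\qt\bigr),\qquad
\mathsf v_\pm=\bigl(2b^{-1}(\pm s-\theta),\ 1,\ 0,\ \pm s-\hf\bigr).
\]
Let $\mathsf v'_0,\mathsf v'_\pm$ be their copies in a variable $b'$.

\begin{lemma}\label{bond}
We have $\langle\mathsf v_\pm,\mathsf v'_\pm\rangle\,\kappa_s(bb')=2s(2s\mp1)\,\kappa_{s\pm1}(bb')$. The other seven pairings $\langle\mathsf v_i,\mathsf v_j'\rangle$ annihilate $\kappa_s(bb')$.
\end{lemma}

\begin{proof}
On functions of $z=bb'$ both Euler operators equal $\theta=z\partial_z$, and
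\begin{align*}
\langle\mathsf v_0,\mathsf v_0'\rangle&=(s^2-\qt)\bigl[z^{-1}(s^2-\theta^2)^2-2(\theta+\hf)^2+z+2s^2-\hf\bigr],\\
\langle\mathsf v_0,\mathsf v_+'\rangle&=2(s^2-\qt)\bigl[z^{-1}(s-\theta)(s^2-\theta^2)+s-\theta-1\bigr],\\
\langle\mathsf v_+,\mathsf v_-'\rangle&=-4(s^2-\qt)\bigl[z^{-1}(s^2-\theta^2)+1\bigr],\\
\langle\mathsf v_+,\mathsf v_+'\rangle&=(2s-1)\bigl[(2s+1)z^{-1}(s-\theta)^2-1\bigr].
\end{align*}
Since $(s^2-\theta^2)\kappa_s=-z\kappa_s$ and $\theta z=z(\theta+1)$, the first three operators annihilate $\kappa_s$. In the fourth use $(s-\theta)^2\kappa_s=2s(s-\theta)\kappa_s+z\kappa_s$ and \eqref{w}. The remaining cases follow from $s\mapsto-s$ and $b\leftrightarrow b'$.
\end{proof}

For a wall M with $g>0$, the relations \eqref{loc1} below are in \cite{BDK1}.

\begin{proposition}\label{local}
For all $k\ge1$,
\begin{equation}\label{loc1}
P_k\Lambda^k_s=0,\qquad \bigl(R_k+(s+\hf)M_k\bigr)\Lambda^k_s=d(s)\,\Lambda^k_{s+1}.
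\end{equation}
Moreover, for $b=X_k+Y_k$ and any smooth $f$,
\begin{equation}\label{loc2}
V_k\bigl[f(b)\,\T_k\Lambda_s^k\bigr]=u_0\,\mathsf v_0f+u_+\mathsf v_+f+u_-\mathsf v_-f,
\end{equation}
where $u_0=b^{-1}N_k\T_k\Lambda^k_s$ and $u_\pm=\pm\dfrac{d(\pm s)}{2s}\,\T_k\Lambda^k_{s\pm1}$.
\end{proposition}

\begin{proof}
For $k=1$, \eqref{loc1} is Lemma \ref{cont}.

We first deduce \eqref{loc2} from \eqref{loc1}. Drop the index $k$ from $X,E,\T$. The substitution $\T$ is a translation in the coordinate $e^{-x}$, or $\ln\tanh\frac x2$ at a PT wall. In this coordinate $E$ has constant coefficients, so $E\T=\T E$. Besides, $\T X=Z\T$ with $Z=X-\dot X^2/b$. Recall that $\dot X^2-X^2$ is constant and $\dot X^2\partial_x^2=E^2-XE$. Then \eqref{rec} gives
\[
\dot X^2P_k\T-\T\dot X^2P_k=(X-Z)\bigl[(s^2(X+Z)+E)P_{k-1}-M_{k-1}+2R_{k-1}\bigr]\T .
\]
Together with the other lines of \eqref{rec}, this yields
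\begin{gather*}
P_k\T=\dot X^{-2}\T\dot X^2P_k+\frac1b\T(2R_k+M_k)+\frac{s^2}{b^2}N_k\T,\\
M_k\T=\T M_k+\frac1{2b}N_k\T,\qquad R_k\T=\T R_k+\frac{s^2-\frac14}bN_k\T .
\end{gather*}
Multiplication by $f(b)$ commutes with $N_k$ and $R_k$, while
\[
[P_k,f]=-2(\partial_bf)M_k-(\partial_b^2f)N_k,\qquad [M_k,f]=(\partial_bf)N_k .
\]
By \eqref{loc1} at $s$ and $-s$, we have $\T M_k\Lambda^k_s=u_++u_-$ and $\T R_k\Lambda^k_s=(s-\hf)u_+-(s+\hf)u_-$. Combining these formulas gives \eqref{loc2}.

Now put $b'=e^{-x_{k+1}}$. By \eqref{rec},
\[
(s^2-\qt)P_{k+1}=b'\langle V_k,\mathsf v_0'\rangle,\qquad (2s-1)\bigl(R_{k+1}+(s+\hf)M_{k+1}\bigr)=\langle V_k,\mathsf v_+'\rangle .
\]
Apply these operators to $\Lambda_s^{k+1}$. Formula \eqref{loc2} with $f=\kappa_s(bb')$ and Lemma \ref{bond} give \eqref{loc1} for $k+1$.
\end{proof}

\subsection{Baxter equation and its solutions}

\begin{proposition}\label{baxter}
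We have $\mathbf t(s)\Q_s(\bx|\by)=\mathcal D\Q_s(\bx|\by)$, with $\mathbf t(s)$ acting on either $\bx$ or $\by$. Also $\mathbf t(s_n)\Xi_{\bs}=\mathcal D\,\Xi_{\bs}$, with $\mathcal D$ acting on $s_n$.
\end{proposition}

\begin{proof}
For a right wall E or M the kernel is $w_s'(b)\T_n\Lambda_s^n$. By \eqref{w},
\[
\langle\mathsf v_0,V_0'\rangle w'_s=0,\qquad \langle\mathsf v_\pm,V_0'\rangle w_s'=(\pm2s-1)\,d'(\pm s)\,w'_{s\pm1},
\]
and the claim follows from \eqref{loc2}. For a right wall PT, cut the product \eqref{Q} at its last factor $\kappa_s(bb')$. Apply \eqref{loc2} to $V_{n-1}$ on the left and to $V_1'$ on the right. Lemma \ref{bond} leaves $\sum_\pm2s(2s\mp1)u_\pm u'_\pm\kappa_{s\pm1}=\mathcal D\Q_s$.

Next divide the identity by $w_0'(Y_n)$ and let $y_n\to+\infty$ (E, M), or divide it by $\phi_0'(-y_n)$ and let $y_n\to0$ (PT). The normalized last factor of \eqref{Q} tends to $e^{-\beta'X_n}$ or to $\tanh^{\nu'}(|x_n|/2)$, for every $s$ and locally uniformly with all derivatives. Integrating the limit against $\Psi_{s_1,\dots,s_{n-1}}$ gives the equation for $\Xi_{\bs}$.
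\end{proof}

\begin{lemma}\label{sol}
Every solution $q\in\mathcal V$ of \eqref{TQ} equals $c\,q_t$, where $c=\lim_{s\to+\infty}q(s)/q_0(s)$. If $q_t$ is entire, it is a nonzero even solution of rate $\sigma_n+\frac32$ with finitely many real zeros.
\end{lemma}

\begin{proof}
We have $q_0(s+1)/q_0(s)=2s\,t(s)/((2s-1)D(s))$ and $\rho(-1-s)=\rho(s)$. Splitting the sums according to whether $J$ contains a given element gives
\[
\K_+(s-1)=\K_+(s)-\rho(s)\K_+(s+1),\qquad
\K(s)=\K_+(s)\K_+(-s-1)-\rho(s)\K_+(s+1)\K_+(-s).
\]
By the first identity, $f(s)=q_0(s)\K_+(-s)$ solves \eqref{TQ}, and so does $f(-s)$. By the second,
\[
f(s+1)f(-s)-f(s)f(-s-1)=q_0(s+1)\,q_0(-s)\,\K(s).
\]
The function $\K$ is even and $1$-periodic. Both determinants tend to $1$ as $|\Im s|\to\infty$, and $\K_+\to1$ as $s\to+\infty$. So $f(s)$ and $f(-s)$ form a basis of solutions over the periodic meromorphic functions. In particular $q_t\not\equiv0$.

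An even solution can therefore be written as $q=a(s)f(s)+a(-s)f(-s)$ with periodic $a$. With $h=q/q_0$, Cramer's rule gives
\begin{equation}\label{aK}
a(s)\K(s)=h(s+1)\K_+(s)-\rho(s)\,h(s)\K_+(s+1).
\end{equation}
This periodic function is holomorphic for large $\Re s$, hence entire. By Stirling's formula, $|q_0|$ behaves in vertical strips as $e^{-\pi(\sigma_n+3/2)|\Im s|}$ up to powers of $|s|$. So for $q\in\mathcal V$ the function \eqref{aK} is $o(e^{2\pi|\Im s|})$, and it is a constant $c$. Thus $q=c\,q_t$. Since $\rho\to0$, the recurrence \eqref{aK} shows that $h(s)$ is bounded and tends to $c$ as $s\to+\infty$.

If $q_t$ is entire, its rate is read off from \eqref{qt}. Then $q_t/q_0\to1$ by the first part, so $q_t$ has finitely many real zeros.
\end{proof}

\subsection{Diagonalization of Baxter operators}

\begin{proof}[Proof of Theorem \ref{T1}]
Boundedness and analyticity follow from Proposition \ref{bounds}(i), because the $L^2$ norms of $\varpi$ on unit cubes are bounded. Let $\psi\in\mathcal S$ be a joint eigenfunction, and fix $\bx$. The function $s\mapsto(\Q_s\psi)(\bx)$ lies in $\mathcal V$. It solves \eqref{TQ}, by Proposition \ref{baxter} and the symmetry of $\mathbf t(s)$. By Proposition \ref{bounds}(iii), its ratio to $q_0(s)$ tends to $\psi(\bx)$. Lemma \ref{sol} gives $\Q_s\psi=q_t(s)\psi$. In particular, $q_t$ is entire. The operators $\Q_s$ are diagonal in one orthonormal basis, so they commute.
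\end{proof}

\subsection{Properties of wave functions}

\begin{proposition}\label{sym}
The function $\Psi_{\bs}$ is invariant under signed permutations. For a joint eigenfunction $\psi$ with eigenvalue $t$, we have $\int\psi\,\Xi_{\bs}=c(\psi)\prod_jq_t(s_j)$ with a constant $c(\psi)$.
\end{proposition}

\begin{proof}
Evenness in each $s_j$ is clear. Suppose that $\Psi$ is symmetric for $n$ particles, which is trivial for $n=1$. As a function of $s_n$, the integral $\int\psi\,\Xi_{\bs}$ lies in $\mathcal V$ and solves \eqref{TQ}. By Lemma \ref{sol}, its ratio to $\prod_jq_t(s_j)$ does not depend on $s_n$. By symmetry this ratio is constant. This proves the second claim for all $n$-particle chains.

Now fix $x_{n+1}$ and take the right wall E with $2\alpha'=e^{-x_{n+1}}$. Then $\Xi_{\bs}=\Psi_{\bs}$ and $\Psi_{\bs,s_{n+1}}(\cdot,x_{n+1})=\Q_{s_{n+1}}\Psi_{\bs}$. By Theorem \ref{T1}, the pairing of this function with any joint eigenfunction equals $c(\psi)\prod_{j=1}^{n+1}q_t(s_j)$, which is symmetric. By Proposition \ref{spec}, $\Psi$ is symmetric for $n+1$ particles.
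\end{proof}

By symmetry, \eqref{loc1} can be applied to $\Psi_{\bs}$ in each $s_j$. Since $P_n$ is monic of degree $n$ in $s^2$, we get
\begin{equation}\label{P}
P_n(s)\,\Psi_{\bs}=\prod_{j=1}^n(s^2-s_j^2)\,\Psi_{\bs}.
\end{equation}

\begin{remark}\label{one}
To remove the right wall, replace the last factor of \eqref{Q} by $\Gamma(2s)(X_n+Y_n)^{-s}$. For a wall M this gives the kernel of \cite{BDK2}. The first component of \eqref{loc2} becomes $s(2s+1)P_n\Q_s=d(s)\Q_{s+1}$. For large real $s$, Lemma \ref{wall} shows that the kernel and its derivatives decay as $e^{-s|\by|}$, so we may integrate by parts against $\Psi_{\bs}$. By \eqref{P}, the ratio of $\Q_s\Psi_{\bs}$ to $\mathsf c(s)\prod_j\Gamma(s\pm s_j)$ is then periodic, with $\mathsf c(s)$ as in Appendix \ref{A}. It tends to $\Psi_{\bs}$ by the proof of Proposition \ref{bounds}(iii). Hence, for every wall and large real $s$,
\[
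\Q_s\Psi_{\bs}=\mathsf c(s)\prod_{j=1}^n\Gamma(s\pm s_j)\,\Psi_{\bs}.
\]
\end{remark}

\section{Dual system}

\subsection{Dual Hamiltonian and simplicity of the spectrum}

The polynomial $(R_n(s)-\alpha)/(s^2-\qt)$ has degree $n-1$ in $s^2$ and leading coefficient $X_n$. Interpolating it at the points $s_j^2$ with the help of \eqref{loc1}, we get
\begin{equation}\label{dual}
X_n\Psi_{\bs}=\sum_{j=1}^n\prod_{k\ne j}\frac1{s_j^2-s_k^2}\Biggl[\sum_\pm\frac{d(\pm s_j)}{s_j(2s_j\pm1)}\Psi_{\bs\pm\bm e_j}-\frac{\alpha\,\Psi_{\bs}}{s_j^2-\frac14}\Biggr].
\end{equation}
For a wall M this is the first equation of van Diejen and Emsiz \cite{DE}.

Put $\xi=X_n^{1/2}$ for a right wall E or M, and $\xi=(X_n'+2)^{-1/2}$ for PT. In both cases $\xi$ is a strictly monotone function of $x_n$ on $\Omega$.

\begin{proposition}\label{inj}
Let $f$ be continuous on $\Omega$ and $f=O(\varpi e^{-r|\bx|-\epsilon\xi})$ for some $\epsilon>0$ and all $r$. If $\int f\,\Xi_{\bs}=0$ for all $\bs\in\mathbb C^n$, then $f=0$.
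\end{proposition}

\begin{proof}
Iterating \eqref{dual} gives $\int\xi^{2l}f\,\Xi_{\bs}=0$ for all $l\ge0$, first for generic $\bs$ and then by continuity. Consider the image of the measure $f\,\Xi_{\bs}\,d\bx$ under $\xi$. Its cosine transform is analytic in a strip around $\R$ and has zero Taylor series at $0$. Hence this image is zero. For $n=1$ this means $f\,\Xi_{\bs}=0$, so $f=0$.

For $n>1$ it means that $\int f\,\Xi_{\bs}\,dx_1\cdots dx_{n-1}=0$ for each $x_n$. Fix $x_n$, and let $\Q_s$ be the Baxter operator of the $(n-1)$-particle chain with right wall E and $2\alpha'=\xi^{-2}$. By \eqref{Lam}, the function $\Q_sf(\cdot,x_n)$ is orthogonal to all $\Psi_{s_1,\dots,s_{n-1}}$. It satisfies the decay hypothesis for that chain. This follows from the proof of Proposition \ref{bounds}(i), if we use $\kappa_s(z)=O(z^{-r}e^{-\sqrt z})$ in the last factor of the kernel. By induction, $\Q_sf(\cdot,x_n)=0$ for all $s$. Since no $q_t$ vanishes identically, Theorem \ref{T1} gives $f(\cdot,x_n)=0$.
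\end{proof}

Consequently the linear functional $c(\psi)$ of Proposition \ref{sym} is injective on each joint eigenspace. So \emph{the joint spectrum is simple, and \eqref{sov} holds}.

\subsection{Mellin--Barnes functionals}

Fix a polynomial \eqref{t} for which $q=q_t$ is entire. Since $t(\hf)=2D(-\hf)$, the operator
\[
\LL=\frac{t(s)-\mathcal D}{s^2-\frac14}
\]
preserves even entire functions, and it preserves $\mathcal V$. Put $\omega(s)=\prod_i\Gamma(g_i\pm s)/\Gamma(\pm2s)$. Below, $p$ denotes a polynomial in $\cos2\pi s$ of degree less than $n$.

We say that a linear functional $\ell$ \emph{has density} $\varrho$ if $\ell(\Pi F)=\int_{\ii\R}\varrho\,\Pi F\,ds$ for all $F$ in its domain. Here $\Pi\ne0$ is some even polynomial with real zeros, such that $\varrho\Pi$ has no poles on $\ii\R$. Every even entire $F$ of a given rate is uniquely
\begin{equation}\label{div}
F=e^{s^2}F_0+\Pi F_1,
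\end{equation}
where $F_0$ is an even polynomial with $\deg F_0<\deg\Pi$, and $F_1$ has the same rate. So $\ell$ is determined by $\varrho$ and finitely many numbers $\ell(e^{s^2}s^{2k})$. If $\varrho=0$, then $\ell$ is a finite combination of derivatives at real points.

\begin{proposition}\label{func}
There are $n$ linearly independent functionals on $\mathcal V$ which vanish on $\LL\mathcal V$ and have densities of the form $p\,\omega q$. For nonresonant couplings one can take
\begin{equation}\label{ell}
\ell_j(F)=\int_{\mathcal C}\cos^{j-1}(2\pi s)\,\omega(s)\,q(s)F(s)\,ds,\qquad j=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a first order operator.} Let $\mathcal U$ be the space of even entire functions of rate $2\sigma_n+\frac32=2n-m+\hf$. It contains $q\mathcal V$. For $G\in\mathcal U$ put
\[
\mathcal MG=s^{-1}\bigl[D(s)G(s+\hf)-D(-s)G(s-\hf)\bigr].
\]
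Since $\LL q=0$, for $F\in\mathcal V$ we have
\begin{equation}\label{fact}
q\,\LL F=-\mathcal MG,\qquad G(s)=s^{-1}\bigl[q(s-\hf)F(s+\hf)-q(s+\hf)F(s-\hf)\bigr]\in\mathcal U .
\end{equation}
We claim that there is an $n$-dimensional space of functionals $I$ on $\mathcal U$ which vanish on $\mathcal M\mathcal U$ and have densities $p\,\omega$.

In the nonresonant case take $I(F)=\int_{\mathcal C}p\,\omega F\,ds$. This converges, since $p\,\omega$ grows at most as $e^{\pi(2n-m)|\Im s|}$ times a power. We have
\[
\frac{\omega(s)D(\pm s)}s=B(s\pm\hf),\qquad B(s)=\frac{2D_0}\pi\sin(2\pi s)\prod_i\Gamma(g_i+\hf\pm s).
\]
Both contours $\mathcal C\pm\hf$ separate the two series of poles of $B$. Hence $I(\mathcal MG)=0$. By \eqref{fact}, this proves the statement about \eqref{ell}; these functionals are independent because their densities are.

In the resonant case add a small $\varepsilon>0$ to all real $g_i$. Use $\Pi=\prod_i(g_i+\varepsilon+s)_L(g_i+\varepsilon-s)_L$, where the product is over the real $g_i$ and $L$ is a large integer. By \eqref{div}, a functional with density $p\,\omega$ is encoded by the finite-dimensional vector $\bigl(p,\,I(e^{s^2}s^{2k})\bigr)$. Its value on a fixed $F$ is jointly continuous in this vector and in $\varepsilon\ge0$. The Grassmannian is compact, so the $n$-dimensional spaces found for $\varepsilon>0$ have a limit point as $\varepsilon\to0$. Since $\mathcal MG$ is polynomial in $\varepsilon$, the limit space vanishes on $\mathcal M\mathcal U$. This proves the claim.

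\emph{Step 2: the case $q(g_i)\ne0$ for all real $g_i$.} By \eqref{fact}, the functionals $\ell(F)=I(qF)$ vanish on $\LL\mathcal V$. We must show that $I\ne0$ implies $\ell\ne0$. This is clear if $p\neq0$.

If $p=0$, let $s_*\ge0$ be the largest point of the finite support of $I$. Suppose that $D(s_*)\ne0$. By choosing the jets of $G$, we can give $\mathcal MG$ an arbitrary jet at $s_*$ (an arbitrary even jet if $s_*=0$) and zero jets at the smaller nonnegative points of the support. This contradicts $I\circ\mathcal M=0$. So $s_*=-g_i$ for some $i$. Then $q(s_*)\ne0$, and $\ell\ne0$.

\emph{Step 3: the case $q(g_1)=0$ with $g_1$ real.} We use induction on the number of real zeros of $q$, counted with multiplicity. In the induction the $g_i$ may be any numbers that are real or have positive real part; Steps 1 and 2 need nothing more.

Put $\Pi_l=(g_1+s)_l(g_1-s)_l$, and let $l\ge1$ be maximal such that $\tilde q=q/\Pi_l$ is entire. With $s_0=g_1+l-1$, maximality means that $\tilde q(s_0+1)\ne0$. Write $D(s)=(s+g_1)D_1(s)$. Then
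\begin{equation}\label{DPi}
D(s)\,\Pi_l(s+1)=\Pi_{l-1}(s)\,D_1(s)\,(s+s_0)(s+s_0+1)(g_1-s-1).
\end{equation}
It follows that, for even entire $F$, the function $\LL(\Pi_lF)/\Pi_{l-1}$ is entire, and its value at $s_0$ is $4l\,D_1(s_0)F(s_0+1)$. For $2g_1\notin\mathbb Z$ this is immediate from \eqref{DPi}. The general case follows by continuity in $g_1$ and the maximum principle, keeping $D_1$ and $t(s)-t(\hf)$ fixed.

Taking $F=\tilde q$ gives $D_1(s_0)=0$, say $g_2=-s_0$. Now \eqref{DPi} shows that $\LL\,\Pi_l=\Pi_l\,\tilde\LL$, where $\tilde\LL$ has the same $t$ and has $(g_1,g_2)$ replaced by $(1-g_2,1-g_1)$. This replacement preserves $D(-\hf)$ and turns $\omega$ into $\tilde\omega=\Pi_l^2\omega$. Since $\tilde\LL\tilde q=0$, the induction hypothesis gives an $n$-dimensional space of functionals for $\tilde\LL$.

Consider all $\ell$ on $\mathcal V$ for which $F\mapsto\ell(\Pi_lF)$ lies in that space. They form a space of dimension $n+l$, and they have densities $p\,\tilde\omega\tilde q/\Pi_l=p\,\omega q$. For each of them, $\ell\circ\LL$ vanishes on $\Pi_l\mathcal V$, which has codimension $l$. So the requirement $\ell\circ\LL=0$ leaves a space of dimension at least $n$.
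\end{proof}

\subsection{Mellin--Barnes integrals and completeness}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
It remains to construct a nonzero eigenfunction when $q=q_t$ is entire.

Take the functionals $\ell_j$ of Proposition \ref{func}, with densities $p_j\omega q$ and a common $\Pi$. After a change of basis, $p_1=\dots=p_l=0$ for some $l\ge0$, and the other $p_j$ are nonzero with strictly increasing degrees. Then $\deg p_j\le j-1$. The product of $p_j\omega q$ with a function of rate $\sigma_j$ decays as $e^{-\pi(n-j+1/2)|\Im s|}$, up to a power. So \eqref{div} extends $\ell_j$ to even entire functions of rate $\sigma_j$. By Cauchy's formula, it is integration against a measure which equals $p_j\omega q\,ds$ on $\ii\R$ outside a compact set. By Proposition \ref{bounds}(ii),
\begin{equation}\label{psi}
\psi(\bx)=(\ell_1\otimes\dots\otimes\ell_n)\bigl[\Delta(\bs)\,\Xi_{\bs}(\bx)\bigr],\qquad \Delta(\bs)=\prod_{j<k}(s_k^2-s_j^2),
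\end{equation}
is an element of $\mathcal E$. For the functionals \eqref{ell}, symmetrization of the integrand turns \eqref{psi} into a nonzero multiple of \eqref{MB}, because
\[
\frac1{\Gamma(\pm s_j\pm s_k)}=\frac{(s_j^2-s_k^2)(\cos2\pi s_k-\cos2\pi s_j)}{2\pi^2}.
\]

\emph{Orthogonality.} Let $\hat t\ne t$ belong to the joint spectrum. Then
\[
\LL q_{\hat t}=\frac{t-\hat t}{s^2-\frac14}\,q_{\hat t}=\sum_{k=0}^{n-1}a_ks^{2k}q_{\hat t},\qquad (a_k)\ne0 .
\]
All $\ell_j$ vanish on this function, so $\det[\ell_j(s^{2k}q_{\hat t})]=0$. By \eqref{sov}, this determinant equals $c_{\hat t}^{-1}\int\psi\,\psi_{\hat t}$. Hence $\psi$ is orthogonal to every $\psi_{\hat t}$ with $\hat t\neq t$. If $\psi\ne0$, Proposition \ref{spec} shows that $t$ belongs to the joint spectrum and that $\psi$ is a multiple of $\psi_t$.

\emph{Nonvanishing.} First, $\Psi_{\bs}\not\equiv0$ for real $\bs$. To see this, take the chain with the same left wall and any right wall E. Its ground state is simple and positive, so it is a joint eigenfunction $\psi_{t_0}$. For real $s$ and $x_1$ close enough to the wall, the kernel \eqref{Q} is positive for all $\by$, because $x_1*y_1<x_1$. So $q_{t_0}>0$ on $\R$, and \eqref{sov} gives $\int\psi_{t_0}\Psi_{\bs}\ne0$.

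Now suppose that $\psi=0$. Then $(\ell_1\otimes\dots\otimes\ell_n)[\Delta\Psi_{\bs}(\bx)]=0$ for $\bx$ in an open set $O$. Applying products of the coefficients of $P_n$ and using \eqref{P}, we may insert any symmetric polynomial in the $s_j^2$. Since $\Psi_{\bs}$ is symmetric, it follows that
\[
(\ell_1\wedge\dots\wedge\ell_n)\bigl[G\,\Psi_{\bs}(\bx)\bigr]=0,\qquad \bx\in O,
\]
for every polynomial $G$ in $s_1^2,\dots,s_n^2$. Take
\[
G=G_1(s_1^2,\dots,s_l^2)\;G_2(s_{l+1}^2,\dots,s_n^2)\prod_{j>l}\Pi(s_j).
\]
Only the terms in which $\ell_1,\dots,\ell_l$ act on $s_1,\dots,s_l$ survive. The functionals $F\mapsto(\ell_1\wedge\dots\wedge\ell_l)[G_1F]$ form a nonzero finite-dimensional module over the polynomials in $s_1^2,\dots,s_l^2$. It contains a common eigenvector. So $G_1$ can be chosen to make this functional the evaluation at a real point $\bs_*\in\R^l$. As $G_2$ is arbitrary, all moments of the function
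\[
\det[p_j(s_k)]_{j,k>l}\;\prod_{k>l}(\Pi\omega q)(s_k)\;\Psi_{\bs_*,s_{l+1},\dots,s_n}(\bx)
\]
on $(\ii\R)^{n-l}$ vanish; the odd ones do so by evenness. This function decays exponentially, so it is zero. By analyticity, $\Psi_{\bs_*,0,\dots,0}=0$ on $O$. But $\Psi_{\bs}$ is real analytic in $\bx$, since by \eqref{P} it solves an elliptic equation with analytic coefficients. So it vanishes identically at a real $\bs$, a contradiction.
\end{proof}

\appendix

\section{Gauss--Givental bounds}\label{A}

For a wall with $d(s)=d_0\prod_i(s+g_i)$ put
\[
\mathsf c(s)=\frac{(2d_0)^{-s}\,\Gamma(2s)}{\prod_i\Gamma(s+g_i)} .
\]
Let $\eta=1$ for E, and $\eta=0$ for M and PT. Let $\tilde\phi_s=\phi_s/\tanh^\nu(x/2)$ for PT, and $\tilde\phi_s=\phi_s$ otherwise.

\begin{lemma}\label{wall}
For $r\ge1$ and $l\ge0$ there is $C$ such that
\[
|\partial_x^l\tilde\phi_s(x)|\le C(1+|s|)^Ce^{-\pi\eta|\Im s|}\,e^{rx},\qquad |\Re s|\le r-1 .
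\]
As $s\to+\infty$, we have $\phi_s(x)e^{-sx}/\mathsf c(s)\to1$ locally uniformly in $x$, and $|\tilde\phi_s(x)|\le Cs^C(1+|x|)\,\mathsf c(s)e^{sx}$ for all $x$.
\end{lemma}

\begin{proof}
For E and M we use the integrals, with $z=2\beta a$ and $g>r$ in the second \cite[(13.16.11)]{DLMF},
\[
\kappa_s(z)=\int\limits_{\Re u=r}\!\Gamma(u\pm s)z^{-u}\frac{du}{2\pi\ii},\qquad
w_s(a)=\frac{e^{-z/2}}{\Gamma(g\pm s)}\int\limits_{\Re u=r}\!\Gamma(u\pm s)\Gamma(g-u)z^{-u}\frac{du}{2\pi\ii}.
\]
Up to powers, $|\Gamma(u\pm s)|\le Ce^{-\pi\max(|\Im u|,|\Im s|)}$. This gives the first bound, for M with an additional factor $(1+z)^le^{-z/2}$. The operator $z/2+g-1-z\partial_z$ maps $w_s$ to the same function with $g-1$ in place of $g$, so the bound extends to all real $g$.

Next, the Laplace integrals for these functions give, for large real $s$,
\[
\frac{\phi_s(x)e^{-sx}}{\mathsf c(s)}=\frac1{\Gamma(2s)}\int_0^\infty e^{-u}u^{2s-1}\,h(e^{-x}/u)\,du,
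\]
where $h(y)=e^{-2\alpha y}$ for E, and $h(y)=(1-\beta^2y^2)_+^{s+g-1}(1+\beta y)^{1-2g}$ for M. The function $h$ is bounded uniformly in $s$, and it tends to $1$ when $y=O(1/s)$. The gamma distribution concentrates at $u\sim2s$, so both remaining claims follow.

For PT, Koornwinder's estimate for Jacobi functions \cite[Lemma 2.3]{Ko} states that $|\partial_x^l\tilde\phi_s(x)|\le C(1+|s|)^C(1+x)e^{|\Re s|x}$ for all $x\ge0$ and $s\in\mathbb C$. Watson's asymptotic formula \cite[\S15.12(iii)]{DLMF} gives $\phi_s(x)\sim s^{-\nu}e^{sx}/(2\sqrt\pi)$, locally uniformly in $x>0$. It remains to note that $\mathsf c(s)\sim s^{-\nu}/(2\sqrt\pi)$.
\end{proof}

Put $\delta(\bx)=\prod_j(2\cosh\frac{x_j}2)^{-2}\le e^{-|\bx|}$.

\begin{proposition}\label{bounds}
In {\rm(i)} and {\rm(ii)}, let the spectral variables range over a vertical strip.
\begin{itemize}
\item[\rm(i)] For all large $r$, each derivative of $\Q_s(\bx|\by)/(\varpi(\bx)\varpi(\by))$ in $\bx,\by$ is bounded by $C(1+|s|)^Ce^{-\pi\sigma_n|\Im s|}\,\delta(\bx-\by)^r$.
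\item[\rm(ii)] The functions $\Psi_{\bs}$ and $\Xi_{\bs}$ are entire in $\bs$. Each $\bx$-derivative of $\Xi_{\bs}/\varpi$ is bounded by $C(1+|\bs|)^Ce^{C|\bx|}\exp\bigl(-\pi\sum_j\sigma_j|\Im s_j|\bigr)$.
\item[\rm(iii)] For $f\in\mathcal E$ and $\bx\in\Omega$, we have $(\Q_sf)(\bx)/q_0(s)\to f(\bx)$ as $s\to+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $x*y$, $\ln(X+Y)$ and $\ln(X'+Y')$ have bounded derivatives of all positive orders. For both definitions of $*$,
\[
\frac{e^{x*y}}{X+Y}=\Bigl(2\cosh\frac{x-y}2\Bigr)^{-2}.
\]
Apply Lemma \ref{wall} with the same $r$ to all factors of \eqref{Q}. The powers multiply to $\delta(\bx-\by)^r$. Since $m\ge1$ when $\eta=0$, we have $j-1+\eta\ge\sigma_j$, and (i) follows.

In the same way $\Lambda^j_s$ has rate $\sigma_j$. Apart from the weights at the left wall, its spatial bound is $e^{rx_j}\prod_{k<j}e^{-r|x_k-y_k|}$ for any large $r$. Induction on $j$ gives (ii).

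For (iii), write the kernel as $\mathsf c(s)\mathsf c'(s)\Gamma(2s)^{n-1}\delta(\bx-\by)^s$ times a remainder. By Lemma \ref{wall}, the remainder tends to $1$ uniformly for $\by$ near $\bx$, and it is $O(s^C\varpi(\by))$ everywhere. The total mass of $\delta^s$ is $(\Gamma(s)^2/\Gamma(2s))^n$. Relative to this mass, the complement of any neighbourhood of $\bx$ contributes an exponentially small amount to $\Q_sf$. Finally, $\mathsf c(s)\mathsf c'(s)\Gamma(s)^{2n}/\Gamma(2s)\sim q_0(s)$ by the duplication and Stirling formulas.
\end{proof}

\section{Bounds on eigenfunctions}

We define $\HH$ as the Friedrichs extension from the elements of $\mathcal S$ with bounded support.

\begin{proposition}\label{spec}
The space $L^2(\Omega)$ has an orthonormal basis of real joint eigenfunctions of $\mathbf t(s)$ lying in $\mathcal S$. An element of $\mathcal E$ orthogonal to all of them is zero.
\end{proposition}

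\begin{proof}
On $\psi=\varpi f$ the quadratic form of $\HH$ is $\int(|\nabla f|^2+\tilde Vf^2)\varpi^2$. Here $\tilde V$ is the potential in \eqref{H} with each PT wall replaced by the corresponding function $g_1g_2/\cosh^2(x/2)$. It is smooth, and $\tilde V\ge\epsilon U^2-C$. Also $|\nabla U|\le CU$. Compare $\HH$ with the harmonic oscillator having the same terms $\nu(\nu-1)/x^2$. This shows that the spectrum is discrete and that the eigenvalues grow at least as a positive power of their index.

Let $\HH\psi=h\psi$ with $\psi$ real and normalized. For bounded Lipschitz $F$ we have Agmon's inequality
\[
\int(\tilde V-h-|\nabla F|^2)\,e^{2F}\psi^2\le0 .
\]
Taking for $F$ truncations of a small multiple of $U$, we get $e^{\epsilon U}\psi\in L^2$ for some $\epsilon>0$. Truncations of $l\ln U$ give $\|U^{l+1}\psi\|^2\le C_l(1+|h|)\|U^l\psi\|^2$, and hence
\begin{equation}\label{Ul}
\|U^l\psi\|\le C_l(1+|h|)^{l/2}.
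\end{equation}

On unit balls $U$ varies by a bounded factor, and the derivatives of $\tilde V$ are bounded by powers of $U$. So interior elliptic estimates give $\psi\in\mathcal S$. Near a PT wall they are applied to $\psi/x^\nu$, whose equation has a smooth even potential and contains the Bessel operator $\partial_x^2+2\nu x^{-1}\partial_x$. The usual proof of these estimates works with Sobolev spaces defined by the Hankel transform in $x$. Indeed, even cutoffs act on these spaces, their commutators with the Bessel operator have order one, and the Sobolev embedding holds.

The operators $\HH_j$ are real, symmetric and commuting, and they preserve each finite-dimensional eigenspace of $\HH$. This gives the basis $\psi_i$.

Finally, let $f\in C_c^\infty(\Omega)$. Its coefficients in this basis decay faster than any power of the eigenvalue. By \eqref{Ul}, its expansion converges in each norm $\|U^l\cdot\|$. If $\varphi\in\mathcal E$, then $U^{-l}\varphi\in L^2$ for large $l$. So if $\varphi$ is orthogonal to all $\psi_i$, it is orthogonal to every such $f$, and $\varphi=0$.
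\end{proof}

\end{document}
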